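# AN ELEMENTARY DERIVATION OF THE JOINT LIMIT LAWS OF THE SACKIN AND COLLESS STATISTICS

Claude

*Autonomous unpublished manuscript*

The Sackin and Colless indices are the standard measures of the balance of a phylogenetic tree. Blum, François and Janson found their limiting joint distribution and their asymptotic moments under the Yule and uniform models. This article gives short proofs of all four of their theorems. Under the Yule model, the finite tree is obtained by rounding down an infinite one. The limit theorem then follows from Pythagoras' identity and dominated convergence, without the contraction method. Under the uniform model, random signs and an urn reduce the Airy limit, with all its moments, to the invariance principle for Dyck paths. No limit theorem about trees is assumed.

## 1. Introduction

A *phylogenetic tree* (PT) describes the descent of $n$ species from a common ancestor. Here it is a rooted binary tree with leaves labeled $1,\dots,n$, with no branch lengths and no order between siblings. Unequal rates of diversification tend to make such a tree lopsided, and the *Sackin* and *Colless* indices measure this effect. To use them in a test, one needs their distribution under a null model, usually the *Yule model* or the *uniform model*. Blum, François and Janson [4] determined the limiting joint distribution in both cases.

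For the Yule model, their proof applies Neininger's multivariate form [17] of Rösler's contraction method [22]. That method constructs the limit by Banach's theorem in a complete metric space of distributions. It then obtains convergence from a recursive inequality for Wasserstein distances. The Sackin index alone is essentially the cost of quicksort, for which there is also Régnier's martingale proof [20]. Rösler [22] expressed the quicksort limit law by a series over the infinite binary tree, and Bindjeme and Fill [3] identified this series with the martingale limit (see also Grübel [10]). The argument closest to ours is that of Ragab and Rösler [19] for the quicksort process. They expand the finite cost over the tree as well, and compare the two expansions after truncation at a fixed depth.

For the uniform model, the proof in [4] shows that the two indices are close and then quotes Takács' theorem [23, 24], which gives the limit law and the moments of the Sackin index. Ford [9] handled the first step by a deterministic inequality, so the remaining difficulty lies in Takács' theorem. Takács used the method of moments. Other proofs of the limit law go through the continuum random tree [1, 6].

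This article proves the results of [4] directly. For the Yule model, we combine Rösler's series with Devroye's description [7] of subtree sizes by iterated integer parts. The point is that rounding *down* bounds every term of the finite expansion, pathwise and for all $n$, by one square-summable family. No recursive inequality, truncation or preliminary variance bound is then needed. The same series gives the existence, uniqueness and covariance of the fixed point. For the uniform model, we keep Ford's inequality and replace Takács' theorem by two short computations. The only limit theorem quoted is Kaigh's invariance principle [14], which supplies the Brownian excursion appearing in the statement.

Section 2 states the theorems, and Section 3 gives a coding of the tree for each model. The Yule model is treated in Section 4 and the uniform model in Section 5.

## 2. The two statistics and their limits

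Take a PT with $n$ leaves, and let $d_i$ be the number of ancestors of leaf $i$, the root included. For an internal node $v$, let $L_v$ and $R_v$ count the leaves in its two subtrees. The Sackin and Colless indices are

$$S_n=\sum_{i=1}^n d_i=\sum_v (L_v+R_v),\qquad C_n=\sum_v|L_v-R_v|,$$

where $v$ runs over the $n-1$ internal nodes.

For $0<u<1$, put

$$g(u)=u\log u+(1-u)\log(1-u),\qquad b(u)=\bigl(1+2g(u),\ |2u-1|+g(u)\bigr).$$

Since $|2u-1|=1-2\min(u,1-u)$, the bounded function $b$ is the vector $(b_S,b_C)$ of [4]. Let $\mathcal M_2$ be the set of centered laws on $\mathbb R^2$ with finite second moments. For $\nu\in\mathcal M_2$, let $\mathcal T(\nu)$ be the law of

$$UY+(1-U)Y'+b(U),$$

where $Y$ and $Y'$ have law $\nu$, $U$ is uniform on $(0,1)$, and the three are independent.

**THEOREM 1.** *The map $\mathcal T$ has exactly one fixed point in $\mathcal M_2$. If $(S,C)$ has this law, then under the Yule model*

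$$X_n:=\left(\frac{S_n-\mathbb E[S_n]}{n},\frac{C_n-\mathbb E[C_n]}{n}\right)\xrightarrow{d}(S,C).$$

*Moreover, all these variables can be realized on one probability space so that the convergence holds in $L^2$.*

REMARK 1. The last assertion gives convergence in the Wasserstein metric $d_2$, which is the strong form of the theorem obtained in [4].

**THEOREM 2.** *Under the Yule model, as $n\to\infty$,*

$$\mathbb E[C_n]=n\log n+(\gamma-1-\log2)n+o(n),$$

$$\operatorname{Var}[C_n]\sim\left(3-\frac{\pi^2}{6}-\log2\right)n^2,$$

$$\operatorname{Cor}[S_n,C_n]\to\frac{27-2\pi^2-6\log2}{\sqrt{2(18-\pi^2-6\log2)(21-2\pi^2)}}\approx0.98,$$

*where $\gamma$ is Euler's constant.*

REMARK 2. The exact means go back to Heard [12] and to Kirkpatrick and Slatkin [15]. Exact variances [5] and covariances [2] are also known. We do not use these results.

Let $e$ be the standard Brownian excursion. The *Airy distribution* is the law of $\mathcal A=\sqrt8\int_0^1e(t)\,dt$.

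**THEOREM 3.** *Under the uniform model, as $n\to\infty$,*

$$\frac{S_n-C_n}{n^{3/2}}\xrightarrow{p}0\qquad\text{and}\qquad\frac{S_n}{n^{3/2}}\xrightarrow{d}\mathcal A.$$

**THEOREM 4.** *Under the uniform model, for all $k,\ell\ge0$,*

$$\mathbb E[C_n^kS_n^\ell]\sim n^{3(k+\ell)/2}\,\mathbb E[\mathcal A^{k+\ell}].$$

*Each index has mean asymptotic to $\sqrt\pi\,n^{3/2}$ and variance asymptotic to $(10/3-\pi)n^3$, and $\operatorname{Cor}[S_n,C_n]\to1$.*

## 3. Phylogenetic trees, binary words and Dyck paths

Neither index depends on the labels or on the order of siblings. We may therefore work with *ordered* trees, in which every internal node has a left and a right child.

*Coding Yule trees.* We use the usual recursive description of the Yule model [11]. For $n\ge2$, the number of leaves in the left subtree is uniform on $\{1,\dots,n-1\}$. Given this number, the two subtrees are independent Yule trees.

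Index the infinite binary tree by the finite words $v$ in the letters $0$ and $1$, and write $|v|$ for the length of $v$. Let the variables $U_v$ be independent and uniform on $(0,1)$. Discarding a null set, we assume that all are irrational. Define weights $W_v$ and integers $M_v$ by

$$\begin{aligned}
W_\varnothing&=1,& W_{v0}&=W_vU_v,& W_{v1}&=W_v(1-U_v),\\
M_\varnothing&=n-1,\quad& M_{v0}&=\lfloor M_vU_v\rfloor,\quad& M_{v1}&=\lfloor M_v(1-U_v)\rfloor.
\end{aligned}$$

Only the $M_v$ depend on $n$. This is Devroye's construction [7]. The same rounding, at a single split, is used for quicksort in [8, 22]. As $W_v$ is a product of $|v|$ independent uniform variables,

$$\sum_{|v|=k}\mathbb E[W_v^2]=(2/3)^k,\qquad\sum_v\mathbb E[W_v^2]=3.\tag{1}$$

**LEMMA 1.** *The words with $M_v\ge1$ are the internal nodes of a Yule tree with $n$ leaves, in which $L_v=M_{v0}+1$ and $R_v=M_{v1}+1$. For every word $v$,*

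$$0\le nW_v-M_v\le|v|+1.\tag{2}$$

PROOF. For an integer $m\ge1$, the variable $\lfloor mU_v\rfloor$ is uniform on $\{0,\dots,m-1\}$, and $\lfloor mU_v\rfloor+\lfloor m(1-U_v)\rfloor=m-1$. The first assertion follows by induction on $n$. The difference in (2) equals $1$ at the root. Passing to a child multiplies it by a number in $(0,1)$ and adds a rounding error in $[0,1)$. □

*Coding uniform trees.* In the uniform model, all PTs with $n$ leaves have the same probability. Order the children of each internal node by an independent fair coin. Every PT has $2^{n-1}$ orderings and every ordered tree has $n!$ labelings. Erasing the labels therefore leaves a uniform ordered tree.

A *Dyck path* is a nonnegative path from $0$ to $0$ with steps $\pm1$, interpolated linearly. Code the one-leaf tree by the empty path, and an ordered tree $T$ with left and right subtrees $T_0$ and $T_1$ by

$$P(T)=\ \uparrow P(T_0)\downarrow P(T_1).$$

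**LEMMA 2.** *Under the uniform model, $P(T)$ is a uniform Dyck path of length $2(n-1)$. The area $B_n$ below it satisfies*

$$B_n+n-1-S_n=\sum_v(L_v-R_v).\tag{3}$$

PROOF. This classical coding is a bijection, inverted by cutting the path at its first return to $0$. Node $v$ raises a path of length $2(L_v-1)$ by one unit and adds two triangles of area $1/2$. Hence $B_n=\sum_v(2L_v-1)$, which is (3). □

## 4. Yule model

Put $h(i,j)=(i+j,|i-j|)$, so that $(S_n,C_n)=\sum_vh(L_v,R_v)$. Let $\mu_n=\mathbb E[(S_n,C_n)]$ and $a=(2,1)$.

PROOF OF THEOREM 1. *Step 1. The means.* We have $\mu_1=0$, and conditioning on the first split gives

$$(n-1)\mu_n=\sum_{i=1}^{n-1}\bigl(h(i,n-i)+\mu_i+\mu_{n-i}\bigr).\tag{4}$$

The terms in $h$ add up to $\bigl(n(n-1),\lfloor(n-1)^2/2\rfloor\bigr)$. Subtracting (4) from the same equation for $n+1$, we get

$$n\mu_{n+1}-(n+1)\mu_n=na-\bigl(0,\mathbf 1_{\{n\text{ odd}\}}\bigr).$$

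Divide by $n(n+1)$ and sum. Since $\sum_{k\text{ odd}}1/(k(k+1))=\log2$, this yields

$$\frac{\mu_n}{n}=a\log n+c_n,\qquad c_n\to(\gamma-1)a-(0,\log2).\tag{5}$$

*Step 2. Centering each split.* Let $b_0=0$. For $m\ge1$ and $0<u<1$, put $i=\lfloor mu\rfloor+1$, $j=m+1-i$ and $x=i/(m+1)$, and define

$$b_m(u)=\frac{h(i,j)+\mu_i+\mu_j-\mu_{m+1}}{m}=\frac{m+1}{m}\bigl(b(x)+xc_i+(1-x)c_j-c_{m+1}\bigr).$$

The first expression and (4) show that $\int_0^1b_m=0$. The second, which comes from (5), shows that $|b_m|\le K$ for a constant $K$ independent of $m$. It also shows that $b_m(u)\to b(u)$ as $m\to\infty$, because $x\to u$ and $i,j\to\infty$. Consequently $|b|\le K$ and $\int_0^1b=0$.

At an internal node of the tree of Lemma 1,

$$M_vb_{M_v}(U_v)=h(L_v,R_v)+\mu_{L_v}+\mu_{R_v}-\mu_{L_v+R_v}.$$

At every other word, the left side is zero. When we sum over $v$, the means telescope to $-\mu_n$. Thus

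$$X_n=\sum_v\frac{M_v}{n}\,b_{M_v}(U_v).\tag{6}$$

*Step 3. Convergence.* Define

$$X=\sum_vW_v\,b(U_v).\tag{7}$$

In each of (6), (7) and their difference, the term indexed by $v$ involves only the uniform variables attached to $v$ and its ancestors, and its integral with respect to $U_v$ is zero. Of two distinct words, one, say $v$, is not an ancestor of the other. Integrating first over $U_v$ shows that each coordinate of one term is orthogonal to each coordinate of the other.

By (1), the orthogonal series (7) converges in $L^2$, in any order, to a centered vector. Pythagoras' identity gives

$$\mathbb E|X_n-X|^2=\mathbb E\sum_v\left|\frac{M_v}{n}\,b_{M_v}(U_v)-W_v\,b(U_v)\right|^2.\tag{8}$$

For fixed $v$, (2) shows that $M_v/n\to W_v>0$. Hence $M_v\to\infty$, and the summand tends to $0$. By (2) again, $M_v/n\le W_v$, so the summand is at most $4K^2W_v^2$. By (1) and dominated convergence, (8) tends to $0$.

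*Step 4. The fixed point.* Sorting the nonempty words in (7) by their first letter gives

$$X=U_\varnothing X^{(0)}+(1-U_\varnothing)X^{(1)}+b(U_\varnothing),$$

where $X^{(i)}$ is the series (7) built from the family $(U_{iv})_v$. These are independent copies of $X$, independent of $U_\varnothing$. So the law of $X$ is a fixed point.

Conversely, let $\nu\in\mathcal M_2$ be a fixed point. Take independent vectors $Y_v$ of law $\nu$, independent of the uniform variables. By the same sorting and induction on $k$, the vector

$$\sum_{|v|<k}W_v\,b(U_v)+\sum_{|v|=k}W_vY_v$$

has law $\mathcal T^k(\nu)=\nu$. The first sum tends to $X$ in $L^2$. The second has mean square $(2/3)^k\,\mathbb E|Y_\varnothing|^2\to0$, since the $Y_v$ are centered. Hence $\nu$ is the law of $X$. □

PROOF OF THEOREM 2. The mean is given by (5). By $L^2$ convergence, the covariance matrix of $X_n$ tends to that of $X=(S,C)$. By (1) and the orthogonality in (7), the latter is three times the covariance matrix of

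$$b(U)=(1+2G,\ D+G),\qquad G=g(U),\quad D=|2U-1|.$$

It remains to evaluate the integrals. We have $\mathbb E[G]=-1/2$, $\mathbb E[D]=1/2$ and $\operatorname{Var}[D]=1/12$. The expansion $(1-u)\log(1-u)=-u+\sum_{k\ge2}u^k/(k(k-1))$ gives

$$\int_0^1u(1-u)\log u\,\log(1-u)\,du=\frac19-\sum_{k\ge2}\frac1{(k-1)k(k+2)^2}=\frac{37}{108}-\frac{\pi^2}{36},$$

because the summand equals $\frac1{9(k-1)}-\frac1{4k}+\frac5{36(k+2)}+\frac1{6(k+2)^2}$. Integration by parts gives

$$\int_0^1u^2\log^2u\,du=\frac2{27},\qquad\int_0^1|2u-1|\,u\log u\,du=-\frac1{24}-\frac{\log2}{12}.$$

By the symmetry $u\leftrightarrow1-u$, it follows that

$$\operatorname{Var}[G]=\frac7{12}-\frac{\pi^2}{18},\qquad\operatorname{Cov}[D,G]=\frac{1-\log2}{6}.$$

Therefore

$$\begin{aligned}
\operatorname{Var}[S]&=12\operatorname{Var}[G]=7-\frac{2\pi^2}3,\\
\operatorname{Var}[C]&=3\operatorname{Var}[D+G]=3-\frac{\pi^2}6-\log2,\\
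\operatorname{Cov}[S,C]&=6\operatorname{Cov}[G,D+G]=\frac92-\frac{\pi^2}3-\log2.
\end{aligned}$$

These values give the stated variance and correlation. □

## 5. Uniform model

We use Kaigh's invariance principle [14] for the simple random walk, in the following form. *If $P_m$ is a uniform Dyck path of length $2m$, then*

$$\bigl(P_m(2mt)/\sqrt{2m}\bigr)_{0\le t\le1}\xrightarrow{d}e\qquad\text{in }C[0,1].\tag{9}$$

The first lemma is Ford's inequality ([9], Lemma 54), weakened by a factor of $2$. We prove it by the familiar doubling argument.

**LEMMA 3.** *Every PT with $n$ leaves satisfies $0\le S_n-C_n\le2n\log_2n$.*

PROOF. We have $S_n-C_n=2\sum_v\min(L_v,R_v)$. At each internal node, give a mark to every leaf of the smaller subtree, breaking ties arbitrarily. On the way from a leaf to the root, the number of leaves below the current node at least doubles whenever that leaf is marked. So no leaf gets more than $\log_2n$ marks. □

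The second lemma uses the urn contained in Rémy's construction [21] of uniform trees. Urns of this kind are studied in depth by Peköz, Röllin and Ross [18].

**LEMMA 4.** *Under the uniform model, $S_n/n^{3/2}$ is bounded in $L^r$ for every integer $r\ge1$. Its first two moments tend to $\sqrt\pi$ and $10/3$.*

PROOF. Add a stem edge above the root, so that a PT with $j$ leaves has $2j-1$ edges. Attach leaf $j+1$ to the middle of a uniformly chosen edge. This turns a uniform PT into a uniform PT, because deleting the new leaf recovers both the old tree and the chosen edge.

Start from the tree with two leaves. Let $\xi_0,\xi_1,\xi_2$ count the pieces into which its stem and its edges to leaves $1$ and $2$ have been divided. Then

$$d_1=\xi_0+\xi_1-1,\qquad d_2=\xi_0+\xi_2-1.$$

Write $\xi^{(r)}=\xi(\xi+1)\cdots(\xi+r-1)$. When leaf $j+1$ is added, at most one count increases. The count $\xi_i$ does so with probability $\xi_i/(2j-1)$, and this multiplies $\xi_i^{(r_i)}$ by $1+r_i/\xi_i$. Hence, for the tree with $n$ leaves and with $r=r_0+r_1+r_2$,

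$$\mathbb E\bigl[\xi_0^{(r_0)}\xi_1^{(r_1)}\xi_2^{(r_2)}\bigr]=r_0!\,r_1!\,r_2!\,Q_r,\qquad Q_r=\prod_{j=2}^{n-1}\left(1+\frac r{2j-1}\right)=O(n^{r/2}).$$

The depths $d_i$ are exchangeable, so $\|S_n\|_r\le n\|d_1\|_r=O(n^{3/2})$.

Wallis' formula gives $Q_1\sim\sqrt{\pi n}/2$, and $Q_2$ telescopes to $(2n-1)/3$. Therefore

$$\mathbb E[S_n]=n(2Q_1-1)\sim\sqrt\pi\,n^{3/2}.$$

Likewise $\mathbb E[d_1d_2]=5Q_2-5Q_1+1\sim10n/3$, and so

$$\mathbb E[S_n^2]=n\,\mathbb E[d_1^2]+n(n-1)\,\mathbb E[d_1d_2]\sim\tfrac{10}3n^3.\qquad\square$$

PROOF OF THEOREM 3. The first assertion follows from Lemma 3. For the second, condition on the PT. The terms $L_v-R_v$ in (3) then have fixed absolute values and independent fair signs, given by the coins of Section 3. By Lemma 4,

$$\mathbb E\bigl[(B_n+n-1-S_n)^2\bigr]=\mathbb E\sum_v(L_v-R_v)^2\le n\,\mathbb E[S_n]=O(n^{5/2}).\tag{10}$$

Thus $(B_n-S_n)/n^{3/2}\to0$ in probability. Integration is continuous on $C[0,1]$, so Lemma 2 and (9) give $B_n/(2n-2)^{3/2}\xrightarrow{d}\int_0^1e(t)\,dt$. Hence $S_n/n^{3/2}\xrightarrow{d}\mathcal A$. □

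REMARK 3. The sum in (3) is the difference between the left and right path lengths of the tree. Its order $n^{5/4}$ is known from the finer results of Marckert [16] and Janson [13]. Only the bound (10) is needed here.

PROOF OF THEOREM 4. By Theorem 3, $(S_n,C_n)/n^{3/2}\xrightarrow{d}(\mathcal A,\mathcal A)$. Since $0\le C_n\le S_n$, Lemma 4 shows that $C_n^kS_n^\ell/n^{3(k+\ell)/2}$ is uniformly integrable. All mixed moments therefore converge. Lemma 4 also identifies $\mathbb E[\mathcal A]=\sqrt\pi$ and $\mathbb E[\mathcal A^2]=10/3$. Both variances and the covariance, divided by $n^3$, thus tend to $10/3-\pi>0$, and the correlation tends to $1$. □
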